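# A short proof of lossless short-time Strichartz estimates on flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinn proved lossless Strichartz estimates on rectangular tori, at the critical and endpoint exponents, on time intervals that exceed the semiclassical scale by a power of the frequency. His proof iterates a height splitting and a broad–narrow decomposition over many scales. We prove both of his theorems, in their full ranges, from one pointwise inequality and without iteration. The proof works on every flat torus.

## 1. Introduction

Let $\mathbb T=\mathbb R^d/\Gamma$ be a flat torus with normalized measure, where $d\ge1$. Let $\Lambda=\{k: k\cdot\gamma\in2\pi\mathbb Z\text{ for all }\gamma\in\Gamma\}$. We write
$$
f(x)=\sum_{k\in\Lambda}a_ke^{ik\cdot x},\qquad u(t,x)=e^{-it\Delta}f(x)=\sum_{k\in\Lambda}a_ke^{i(k\cdot x+t|k|^2)} .
$$
The *spectrum* of $f$ is $\{k:a_k\neq0\}$. Throughout, the exponents satisfy
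$$
\frac2p+\frac dq=\frac d2,\qquad 2\le p\le q<\infty, \tag{1}
$$
and $X=L^p([0,T];L^q(\mathbb T))$. The *critical pair* is $p=q=\frac{2(d+2)}d$. For $d\ge3$, the *endpoint pair* is $(2,\frac{2d}{d-2})$.

The question is how large $T$ can be if $\|u\|_X\le C\|f\|_2$ is to hold for all $f$ with spectrum in $[-N,N]^d$, with $C$ independent of $N$.

### Known results

Burq, Gérard and Tzvetkov [4] obtained $T=1/N$ on every compact manifold. Huang and Sogge [6], following [1], obtained $T=(\log N)/N$ in nonpositive curvature. On tori, Bourgain and Demeter [3] proved the critical estimate for $T=1$, but with a loss $N^\varepsilon$.

On rectangular tori, Quinn [9, Theorems 1.1 and 1.2] proved the lossless estimate for
$$
T\le N^{-1+\frac1{d+2}-\varepsilon}\ \text{ (critical pair)},\qquad T\le N^{-1+\frac{d-2}{d(d+4)}-\varepsilon}\ \text{ (endpoint pair)}.
$$
Longer intervals are known on the circle (see Skouloudis and Yu [10]) and on certain two-dimensional tori (Herr and Kwak [5]; Liang, Shen and Wang [8]). See also [13] for irrational two-dimensional tori. For $d\ge3$, I know of no longer intervals than Quinn's and of no other proof of his theorems.

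### The result

**Theorem 1.** *Let $\mathbb T$ be any flat torus, let $(p,q)$ satisfy (1), and let $0<\sigma<\frac1{d+1}$. If $N\ge1$, $0<T\le1$, and $f$ has spectrum in $[-N,N]^d$, then*
$$
\|u\|_X\le C\Big(1+(NT)^{\frac{2q}p-1}\,T^{\sigma}\Big)^{1/q}\|f\|_2,
$$
*where $C$ depends only on $\Gamma,p,q,\sigma$.*

This contains both of Quinn's theorems, which we state in his notation $n=d+1$.

**Corollary 2.** *Let $\mathbb T$ be any flat torus, $\psi\in C_0^\infty(\mathbb R)$ and $\varepsilon>0$. For $\lambda\ge1$, the estimate*
$$
\big\|e^{-it\Delta}\psi(\sqrt{-\Delta}/\lambda)f\big\|_{L^p([0,\frac1{\lambda\delta}];L^q(\mathbb T))}\le C_{\Gamma,\psi,\varepsilon}\|f\|_2
$$
*holds in each of the following cases:*

1. $p=q=\frac{2(n+1)}{n-1}$ *and* $\delta\ge\lambda^{-\frac1{n+1}+\varepsilon}$;
2. $n\ge4$, $(p,q)=\big(2,\frac{2(n-1)}{n-3}\big)$ *and* $\delta\ge\lambda^{-\frac{n-3}{(n-1)(n+3)}+\varepsilon}$.

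*Proof.* Apply Theorem 1 with $N=C_\psi\lambda$ and $T=(\lambda\delta)^{-1}\le1$. Put $m=\frac{2q}p-1$. Then $(NT)^mT^\sigma=C_\psi^m\,\delta^{-m-\sigma}\lambda^{-\sigma}$, which is bounded if $\delta\ge\lambda^{-\sigma/(m+\sigma)}$. As $\sigma\uparrow\frac1n$, the exponent $\frac\sigma{m+\sigma}$ tends to $\frac1{mn+1}$. In the first case $m=1$, and this limit is $\frac1{n+1}$. In the second case $m=\frac{n+1}{n-3}$, and it is $\frac{n-3}{(n-1)(n+3)}$. ∎

### What is new

The main contribution is the proof. The time ranges are the same as Quinn's. Theorem 1 also covers non-rectangular tori and the intermediate exponents, two extensions suggested but not carried out in [9, Remarks 9.1 and 9.3].

Quinn's argument runs over $K=K(\varepsilon)$ frequency scales. In each cube at each scale, he splits the solution at a height adapted to that scale. He then applies a localized kernel bound, a broad–narrow inequality and a bilinear estimate, and he inducts on the scale.

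The changing heights compensate for his bilinear estimate. For two separated frequency cubes of side $L$, he applies Tao's bilinear theorem on $NT$ time intervals of length $1/N$. In the notation of Lemma 4 below, this gives the bound $NT\cdot L^{-2\sigma}$ (see [9, Lemma 5.2]), which gets worse as $L$ decreases.

We observe that a Galilean transformation lets one use $LT$ intervals of length $1/L$ instead. The bound becomes $LT\cdot L^{-2\sigma}$, which gets *better* as $L$ decreases. All scales then sum in a geometric series, and a single height suffices. This removes the induction, the parameter $K$, the broad–narrow argument and the family of heights.

In addition, a Gaussian frequency cutoff replaces the wave equation and stationary phase analysis of [9, §6] by one application of Poisson summation. The endpoint pair and general tori need no separate treatment.

The individual tools are known. The large-values argument is of the type used by Bourgain [2], Blair, Huang and Sogge [1], and Quinn [9]. The Whitney decomposition is that of Tao, Vargas and Vega [12], and it is also combined with a height splitting in [1, 6]. The use of Galilean invariance on frequency cubes goes back to [2].

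## 2. Tools

Implicit constants depend only on $\Gamma,p,q,\sigma$. Define $s$ by
$$
ds=d+2-2\sigma. \tag{2}
$$
The condition $\sigma<\frac1{d+1}$ is equivalent to $s>\frac{d+3}{d+1}$. We quote two published results, both of which are also used in [9].

**(A) Dispersion implies Strichartz** (Keel and Tao [7, Theorem 1.2]). *Let $I$ be an interval. Suppose that operators $U(t)$ on $L^2(\mathbb T)$ satisfy*
$$
\|U(t)\|_{L^2\to L^2}\lesssim1,\qquad \|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-d/2}\qquad(t,t'\in I,\ t\ne t').
$$
*Then $\|U(t)h\|_{L^p(I;L^q)}\lesssim\|h\|_2$.*

For the critical pair this is the classical $TT^*$ argument, which needs only Riesz–Thorin interpolation and the Hardy–Littlewood–Sobolev inequality.

**(B) The Euclidean bilinear estimate** (Tao [11, Theorem 1.1 and Corollary 1.3]). *Let $d\geq 1$ and $\mathcal EF(t,x)=\int_{\mathbb R^d}F(\xi)e^{i(x\cdot\xi+t|\xi|^2)}d\xi$. Suppose that $F,G$ are supported in $\{|\xi|\lesssim L\}$ and that their supports are at distance $\gtrsim L$. Then, for $s>\frac{d+3}{d+1}$,*
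$$
\|\mathcal EF\,\mathcal EG\|_{L^s(\mathbb R^{1+d})}\lesssim L^{d-\frac{d+2}s}\|F\|_2\|G\|_2 .
$$

By (2), the power of $L$ here is $L^{-2\sigma/s}$.

We also use **Galilean invariance**. For $k_0\in\Lambda$, multiplying $f$ by $e^{-ik_0\cdot x}$ translates its spectrum by $-k_0$ and replaces $|u(t,x)|$ by $|u(t,x-2tk_0)|$. This does not change any mixed Lebesgue norm of $u$. The same holds for a product of two solutions when the same $k_0$ is used for both.

## 3. Short times and large values

**Lemma 3.** *Let $L\ge1$. Suppose that $\|f\|_2=1$ and that $f$ has spectrum in a cube of side $2L$.*

*(a) If $T\le1/L$, then $\|u\|_X\lesssim1$.*

*(b) There is a constant $C_0$ such that, for every $T>0$ and $H=C_0(L^2T)^{d/2}$,*
$$
\|u\,\mathbf 1_{\{|u|^2>H\}}\|_X\lesssim1 .
$$

*Proof.* By Galilean invariance we may assume that $|k|\lesssim L$ on the spectrum. Let $U(t)$ be the Fourier multiplier $e^{it|k|^2-|k|^2/(2L^2)}$. Then $u(t)=U(t)h$ for some $h$ with $\|h\|_2\lesssim1$.

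The operator $U(t)U(t')^*$ is convolution with $K(t-t',\cdot)$, where, by Poisson summation,
$$
K(t,x)=\sum_{k\in\Lambda}e^{-z|k|^2+ik\cdot x}=c_\Gamma\,z^{-d/2}\sum_{\gamma\in\Gamma}e^{-|x-\gamma|^2/(4z)},\qquad z=L^{-2}-it .
$$
We have $|z|\ge|t|$ and $\operatorname{Re}(1/z)=(L|z|)^{-2}\ge(1+L|t|)^{-2}$. So the last sum is dominated by the sum over $\Gamma$ of a Gaussian of width $1+L|t|$. Hence
$$
|K(t,x)|\lesssim|t|^{-d/2}(1+L|t|)^d. \tag{3}
$$
By (3) and (A),
$$
\|U(t)\|_{L^2\to L^p(I;L^q)}\lesssim1\quad\text{for every interval $I$ with } |I|\le1/L. \tag{4}
$$
This proves (a).

For (b), let $A=\|u\mathbf 1_{\{|u|^2>H\}}\|_X$. It is finite, and we may assume $A>0$. The equality case of Hölder's inequality gives a function $g$ on $[0,T]\times\mathbb T$, vanishing where $|u|^2\le H$, such that
$$
\|g\|_{L^{p'}L^{q'}}=1,\qquad A=\iint u\bar g=\iint|u||g|\ge H^{1/2}\|g\|_{L^1}.
$$
Let $g_j$ be the restriction of $g$ to the times $j/L\le t<(j+1)/L$, and put $G_j=\int U(t)^*g_j(t)\,dt$. Then $A=\langle h,\sum_jG_j\rangle$, so
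$$
A^2\lesssim\sum_{j,l}|\langle G_j,G_l\rangle| .
$$

By the dual of (4), and because $p'\le2$, the terms with $|j-l|\le1$ contribute at most
$$
3\sum_j\|G_j\|_2^2\lesssim\sum_j\|g_j\|_{L^{p'}L^{q'}}^2\le1 .
$$
The other terms involve only times with $1/L\le|t-t'|\le T$. There (3) gives $|K|\lesssim(L^2T)^{d/2}$, so these terms contribute
$$
\lesssim(L^2T)^{d/2}\|g\|_{L^1}^2\le A^2/C_0 .
$$
Thus $A^2\le C+CA^2/C_0$, with $C$ independent of $C_0$. Take $C_0=2C$. ∎

## 4. Separated frequencies

For $Q\subset\mathbb R^d$, let $f_Q$ and $u_Q$ be the parts of $f$ and $u$ with frequencies in $Q$.

**Lemma 4.** *Let $L\ge1$ and $T\ge1/L$. Suppose that $\operatorname{dist}(Q,Q')\ge L$ and that $Q\cup Q'$ lies in a cube of side $4L$. Then*
$$
\|u_Qu_{Q'}\|_{L^s([0,T]\times\mathbb T)}\lesssim\big(LT\cdot L^{-2\sigma}\big)^{1/s}\|f_Q\|_2\|f_{Q'}\|_2 .
$$

*Proof.* The interval $[0,T]$ is covered by at most $2LT$ intervals of length $1/L$, and time translation preserves each $|a_k|$. So it suffices to treat $T=1/L$. By Galilean invariance we may assume that $|k|\lesssim L$ on $Q\cup Q'$.

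Fix a bounded fundamental domain $D$ of $\Gamma$. Fix $0<r\le\frac14$, depending only on $\Gamma$, such that the balls of radius $r$ about the points of $\Lambda$ are disjoint and $r|x|\le1$ on $D$. Then
$$
\phi(x):=\int_{|\eta|<r}e^{ix\cdot\eta}\,d\eta=\int_{|\eta|<r}\cos(x\cdot\eta)\,d\eta\gtrsim1\qquad(x\in D).
$$
Expanding $e^{it(|k|^2-|\xi|^2)}$ in its power series gives
$$
\phi(x)u_Q(t,x)=\sum_{k\in Q\cap\Lambda}a_k\int_{|\xi-k|<r}e^{i(x\cdot\xi+t|k|^2)}\,d\xi=\sum_{j\ge0}\frac{(it)^j}{j!}\,\mathcal EF_j(t,x),
$$
where
$$
F_j(\xi)=\sum_{k\in Q\cap\Lambda}a_k\,(|k|^2-|\xi|^2)^j\,\mathbf 1_{\{|\xi-k|<r\}} .
$$
On each of these balls $\big||k|^2-|\xi|^2\big|\le CL$, so $\|F_j\|_2\lesssim(CL)^j\|f_Q\|_2$.

Define $F_l'$ from $Q'$ in the same way. The supports of $F_j$ and $F'_l$ lie in $\{|\xi|\lesssim L\}$ and are at distance at least $L-2r\ge L/2$. By (B),
$$
\begin{aligned}
\|u_Qu_{Q'}\|_{L^s([0,1/L]\times D)}&\lesssim\sum_{j,l\ge0}\frac{L^{-j-l}}{j!\,l!}\,\|\mathcal EF_j\,\mathcal EF'_l\|_{L^s(\mathbb R^{1+d})}\\
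&\lesssim e^{2C}L^{-2\sigma/s}\|f_Q\|_2\|f_{Q'}\|_2 .
\end{aligned}
$$
This is the claim for $T=1/L$. ∎

## 5. Proof of Theorem 1

Normalize $\|f\|_2=1$. By Lemma 3(a) we may assume $T>1/N$.

**The decomposition.** For $j\ge0$ put $L_j=2^j/T\ge1$. Let $\mathcal D_j$ be the grid of cubes $L_j(\nu+[0,1)^d)$ with $\nu\in\mathbb Z^d$. Say that two cubes *touch* if their closures meet; in particular, a cube touches itself. Define
$$
\rho_j=\sum_{\substack{Q,Q'\in\mathcal D_j\\ Q,Q'\text{ touch}}}u_Q\,\overline{u_{Q'}} .
$$
Let $J$ be the least index with $L_J>N$. The spectrum of $f$ lies in the $2^d$ cubes of $\mathcal D_J$ that have a vertex at the origin. These all touch, so $\rho_J=|u|^2$.

Put $W=|\rho_J-\rho_0|$ and $H=C_0(N^2T)^{d/2}$. Since $|u|^2\le|\rho_0|+W$, we have the pointwise inequality
$$
|u|\ \le\ |u|\,\mathbf 1_{\{|u|^2>H\}}\ +\ |\rho_0|^{1/2}\ +\ \min(W,H)^{1/2}. \tag{5}
$$
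We bound each of the three terms in $X$.

**First term.** Its norm is $O(1)$ by Lemma 3(b) with $L=N$.

**Second term.** The cubes of $\mathcal D_0$ have side $1/T$, so Lemma 3(a) gives $\|u_Q\|_X\lesssim\|f_Q\|_2$ for each of them. Each cube touches $3^d$ cubes. By the triangle, Hölder and Cauchy–Schwarz inequalities,
$$
\big\||\rho_0|^{1/2}\big\|_X^2=\|\rho_0\|_{L^{p/2}L^{q/2}}\le\sum_{Q,Q'\text{ touch}}\|u_Q\|_X\|u_{Q'}\|_X\lesssim\sum_{Q\in\mathcal D_0}\|f_Q\|_2^2=1 .
$$

**Third term.** The difference $\rho_{j+1}-\rho_j$ is the sum of $u_Q\overline{u_{Q'}}$ over those $Q,Q'\in\mathcal D_j$ that do not touch but whose parents in $\mathcal D_{j+1}$ do. Each such pair satisfies the hypotheses of Lemma 4 with $L=L_j$, and each cube has at most $6^d$ partners. Lemma 4 and Cauchy–Schwarz give
$$
\|\rho_{j+1}-\rho_j\|_{L^s([0,T]\times\mathbb T)}\lesssim\big(TL_j^{1-2\sigma}\big)^{1/s}.
$$
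Since $\sigma<\frac12$, these bounds grow geometrically in $j$. Also $L_j\le N$ for $j<J$. Summing over $0\le j<J$ therefore yields
$$
\int_0^T\!\!\int_{\mathbb T}W^s\lesssim TN^{1-2\sigma}. \tag{6}
$$

By (1) and (2),
$$
\frac d2\Big(\frac q2-s\Big)=\frac qp-1+\sigma>0 .
$$
In particular, $\min(W,H)^{q/2}\le H^{q/2-s}W^s$. Hölder's inequality in $t$, which applies because $p\le q$, and (6) now give
$$
\begin{aligned}
\big\|\min(W,H)^{1/2}\big\|_X^q&\le T^{\frac qp-1}\,H^{\frac q2-s}\int_0^T\!\!\int_{\mathbb T}W^s\\
&\lesssim T^{\frac qp-1}\,(N^2T)^{\frac qp-1+\sigma}\,TN^{1-2\sigma}\\
&=(NT)^{\frac{2q}p-1}\,T^\sigma .
\end{aligned}
$$
Inserting the three bounds in (5) proves Theorem 1. ∎

**Remark.** Some input beyond the size of the kernel, such as (B), is necessary. On the square two-dimensional torus, the flow with symbol $k_1^2-k_2^2$ also satisfies (3), and hence Lemma 3. However, the function $N^{-1/2}\sum_{j=1}^Ne^{ij(x_1+x_2)}$ is stationary under that flow and has $\|u\|^4_{L^4([0,T]\times\mathbb T)}\sim NT$. So the lossless estimate fails there once $NT\to\infty$; compare [8].
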